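\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hM}{\hat{M}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp sub-Gaussian concentration of the missing mass\\ in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The missing mass of $n$ iid points in a metric space is the probability of the
region left uncovered by the balls of radius $r$ about them. We show that it
deviates from its expectation by more than $\epsilon$ with probability at most
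$2\exp(-n\epsilon^2/\kappa)$, and that its variance is at most $\kappa/(en)$.
The parameter $\kappa$ never exceeds the expected local packing number in the
bounds of Maurer, and it can be smaller by a factor of order $n$. The constants
in the exponent and in the variance are optimal. We also prove that the error of
the Good-Turing estimator is sub-Gaussian at scale $n^{-1/2}$ in every space and
for every distribution, which answers a question of Maurer. As an estimator of
the expected missing mass it attains the minimax rate at all confidence levels.
\end{abstract}

\section{Introduction}

A detector raises an alarm whenever an observation is far from everything in its
training set. How confidently can its false alarm rate be read off the training
data? Would another training set have produced nearly the same rate? Must the
answers get worse as the dimension grows?

Let $\X=(X_1,\dots,X_n)$ be drawn iid from a distribution $\mu$ on a metric space
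$(\cX,d)$, and fix a radius $r$. These questions concern the \emph{conditional
missing mass} and the \emph{Good-Turing estimator},
\[
\hM=\mu\{x:\ d(x,X_i)>r\text{ for all }i\},\qquad
G=\frac1n\,\bigl|\{k:\ d(X_k,X_i)>r\text{ for all }i\neq k\}\bigr|,
\]
together with the \emph{expected missing mass} $M=\E[\hM]$.

In the \emph{discrete case}, where $\cX$ is countable and every ball is a single
point, the answers are classical. The bias of $G$ is at most $1/n$ \cite{Good},
and both $G$ and $\hM$ are sub-Gaussian at scale $n^{-1/2}$
(\cite{MS}, \cite{MO}, \cite{BK}, \cite{BBO}). In particular McAllester and Ortiz
\cite{MO} showed that $\PP\{\hM-M>\epsilon\}\le e^{-n\epsilon^2}$. Their proof
rests on the negative association of occupancy counts, which is lost when balls
overlap.

The general case was taken up by Maurer \cite{Maurer}. He found that $\hM$ need
not concentrate at all, and introduced the local packing number $h$, the largest
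number of sample points which lie in one ball of radius $r$ and have mutual
distances greater than $r$. His main result (\cite{Maurer}, Theorem 2.7) states
that for $n\ge16$ and $t>0$
\begin{gather}
\V[\hM]\le\frac{2\E[h]+4(e-2)(\ln n+1)}{n-1},\qquad
\V[G]\le\frac{2(1+\E[h])}{n},\label{old1}\\
\PP\Bigl\{|\hM-M|>12\sqrt{\frac{\E[h]\,t}{n}}+\frac{37t}{\sqrt{n-1}}\Bigr\}
\le2ne^{-t},\label{old2}\\
\PP\Bigl\{|G-\E[G]|>12\sqrt{\frac{(1+\E[h])\,t}{n}}+\frac{23t}{\sqrt n}\Bigr\}
\le15e^{-t}.\label{old3}
\end{gather}
For a deviation of fixed size these tails decay like $e^{-c\sqrt n}$ at best,
against $e^{-cn}$ in the discrete case. The same paper contains the
distribution-free bound $\E[(G-\hM)^2]\le7/n$, based on an argument of Chatterjee,
and leaves open whether $G-\hM$ obeys any distribution-free exponential bound.

We know of no later improvement of (\ref{old1})--(\ref{old3}) in this generality,
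and of no answer to that question. Chatterjee, Diaconis and Holmes \cite{CDH},
Feldman et al.\ \cite{FKRTT} and Yi \cite{Yi} treat leave-one-out estimation for
more general random sets, but their guarantees for overlapping neighborhoods are
in mean square. Exponential bounds are known in related models of stochastic
geometry: for Euclidean germ-grain models \cite{BGI}, for component counts of
Poisson geometric graphs in $\mathbb{R}^D$ \cite{Bachmann}, and, closest to our
setting, for measures of Poisson Boolean models in metric spaces \cite{GL}.

Our main result replaces (\ref{old2}) by
\[
\PP\bigl\{|\hM-M|>\sqrt{\kappa t/n}\bigr\}\le2e^{-t},
\qquad\text{where }\kappa\le\E[h],
\]
and improves the other three inequalities correspondingly. The terms linear in
$t$, the factor $n$ and the logarithm in the variance disappear, and the leading
constants become optimal. The new parameter $\kappa$ is at most $1$ for the uniform
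distribution on a sphere or a Hamming cube of any dimension. We also answer the
open question by showing that $\PP\{|G-\hM|>3\sqrt{t/n}\}\le4e^{-t}$ without
assumptions. There are two tools: a H\"older-type inequality for the occupancy
counts of overlapping balls, which takes the place of negative association, and an
exact identity for the joint generating function of the missing mass and the
number of isolated points in a Poisson sample.

After fixing notation we state the results in Section \ref{results}. Section
\ref{applications} has three short applications, and the proofs are in Section
\ref{proofs}.

\subsection{Notation and conventions}

We mostly keep the notation of \cite{Maurer}. Thus $[n]=\{1,\dots,n\}$, $\one A$
is an indicator and $\V$ is the variance. The variables $X_1,X_2,\dots$ are iid
with law $\mu$, $\X_1^k=(X_1,\dots,X_k)$, $\X=\X_1^n$ and $\X^S=(X_i)_{i\in S}$.
We write $\hM(\X,r)$, $M(\mu,n,r)$ and so on, showing only the arguments that
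matter. The empty sample has missing mass $1$.

The triangle inequality is not needed. We only assume that $(\cX,\mu)$ is a
probability space and that $d:\cX\times\cX\to[0,\infty)$ is jointly measurable,
symmetric and zero on the diagonal. Where $\E[h]$ appears, $h$ is taken to be
measurable. With $B(x)=\{y:d(x,y)\le r\}$ put
\[
p(x)=\mu(B(x)),\qquad q(x)=(1-p(x))^n,\qquad s(x)=\sum_{j=0}^{n-1}(1-p(x))^j .
\]
Then $M=\int q\,d\mu$ and
\begin{equation}\label{basic}
1\le s\le n,\qquad sp=1-q,\qquad np\le\ln(1/q).
\end{equation}

\section{Results}\label{results}

We begin with the estimation of $\hM$, which requires no assumptions. We then
define $\kappa$ and state the main theorem, and finally show in which senses it
is optimal.

\subsection{The error of the Good-Turing estimator}

\begin{theorem}\label{GT}
(Proof in Section \ref{proofGT}) For $n\ge2$ and $t>0$

(i) $\displaystyle\PP\Bigl\{|G-\hM|>\frac{\sqrt{2t}+1.6}{\sqrt n}+\frac{t}{3n}\Bigr\}\le4e^{-t}$,

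(ii) $\displaystyle\PP\bigl\{|G-\hM|>3\sqrt{t/n}\bigr\}\le4e^{-t}$.
\end{theorem}

At confidence $1-\delta$ the error is at most $3\sqrt{\ln(4/\delta)/n}$, where the
two-sided bound in \cite{Maurer} is $1/n+\sqrt{3/(n\delta)}$. The theorem applies
even when a single observation can move both $G$ and $\hM$ from nearly $1$ to $0$,
so that neither variable is concentrated.

\subsection{Local crowding}

Define the \emph{crowding number}
\[
\kappa=\kappa(\mu,n,r)=\operatorname*{ess\,sup}_{y}\int_{B(y)}s\,d\mu ,
\]
where the essential supremum refers to $\mu$. Call $X_k$ \emph{new} if
$d(X_k,X_i)>r$ for all $i<k$. The integral is the expected number of new points
which fall into $B(y)$. Its $\mu$-average over $y$ is $\int sp\,d\mu=1-M$. So
$\kappa=0$ only in the trivial case where $\hM=G=1$ almost surely, which we
exclude from now on.

\begin{theorem}\label{main}
(Proof in Section \ref{proofmain}) Let $t>0$ and $\lambda\in\mathbb{R}$.

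(i) $\kappa\le\E[h]$.

(ii) $\ln\E[e^{\lambda(\hM-M)}]\le\kappa\lambda^2/(4n)$. Consequently, for either sign,
\[
\PP\bigl\{\pm(\hM-M)>\sqrt{\kappa t/n}\bigr\}\le e^{-t}.
\]

(iii) $\displaystyle\V[\hM]\le\kappa\int pq\,d\mu\le\frac{\kappa M\ln(1/M)}{n}\le\frac{\kappa}{en}$.

(iv) If $n\ge3$ then
\[
\V[G]\le\frac{\kappa+3}{e(n-2)}\qquad\text{and}\qquad
\PP\bigl\{|G-\E[G]|>(\sqrt\kappa+3)\sqrt{t/n}\bigr\}\le6e^{-t}.
\]
The last inequality also holds with $M$ in place of $\E[G]$.
\end{theorem}

Remarks:

1. \textbf{Comparison.} By (i) the theorem improves each inequality in
(\ref{old1})--(\ref{old3}), for every distribution and all $n\ge16$ and $t>0$. In
the discrete case $\kappa\le1$, so (ii) contains the upper tail bound of
McAllester and Ortiz with its constant. For the discrete lower tail better
constants are known (\cite{MO}, \cite{BK}).

2. \textbf{Independence of dimension.} Suppose that $p(y)\le Lp(x)$ whenever
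$d(x,y)\le r$. Then $s\le1/p\le L/p(y)$ on $B(y)$, so $\kappa\le L$. In a metric
space this holds under the doubling condition $\mu(B(x,2r))\le L\mu(B(x,r))$ at
the single scale $r$. It also holds, with $L=b/a$, if $\mu$ has a density with
values in $[a,b]$ relative to the uniform distribution on a sphere, a flat torus
or a Hamming cube, whatever the dimension and the radius. The limit of $\kappa$
as $n\to\infty$ is known in analysis as the $L_1$-norm of the operator which
averages over balls \cite{Aldaz}.

3. \textbf{The gap between $\kappa$ and $\E[h]$.} Let $\mu$ be uniform on the unit
sphere of $\mathbb{R}^D$ and $r^2=2-n^{-1/2}$. As $D\to\infty$ the sample becomes
orthonormal. Its points then have squared distance $2>r^2$ from each other and
$2-2n^{-1/2}<r^2$ from their normalized mean. Hence $\E[h]\to n$, while
$\kappa\le1$.

\subsection{Negative results}

The leading constants in Theorem \ref{main} cannot be lowered.

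\begin{proposition}\label{sharp}
(Proof in Section \ref{proofneg}) Let $F$ stand for $\hM$ or for $G$, and let
$\gamma,C>0$.

(i) If $\V[F]\le(\gamma\kappa+C)/n$ for all distributions on Euclidean spaces, all
$r$ and all $n\ge3$, then $\gamma\ge1/e$.

(ii) If $\PP\{|F-\E[F]|>(\gamma\sqrt\kappa+C)\sqrt{t/n}\}\le Ce^{-t}$ in the same
generality and for all $t>0$, then $\gamma\ge1$.
\end{proposition}

By Proposition 2.6 of \cite{Maurer} there is no uniformly consistent estimator of
$M$. The next result quantifies this obstruction for each size of $h$.

\begin{proposition}\label{minimax}
(Proof in Section \ref{proofneg}) Let $k\in[n]$ and $r=1$. There is a finite metric
space in which every sample has $h\le k+1$, and such that for every
$t\in(0,n/k]$ and every $f:\cX^n\to\mathbb{R}$ some distribution $\mu$ satisfies
\[
\PP\Bigl\{|f(\X)-M|>\frac1{100}\sqrt{\frac{kt}{n}}\Bigr\}\ge\frac{e^{-t}}4 .
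\]
\end{proposition}

Whenever $\E[h]\le k+1$, Theorem \ref{main} bounds $|G-M|$ by $5\sqrt{kt/n}$ with
probability at least $1-6e^{-t}$. So $G$ attains the minimax rate jointly in the
sample size, the local packing number and the confidence level.

\section{Applications}\label{applications}

The first two settings are taken from Section 3 of \cite{Maurer}.

\subsection{Selecting an anomaly detector}

The detector of the introduction has false alarm rate $\hM$. Suppose that we may
choose among $m$ fixed pairs $(d,r)$ after seeing the data. By Theorem \ref{GT} and
a union bound, with probability at least $1-\delta$ the chosen detector satisfies
\[
|\hM-G|\le3\sqrt{\ln(4m/\delta)/n}.
\]
Mean square bounds allow this argument only for $m=o(n)$. Now $\ln m=o(n)$ suffices.

\subsection{Nearest neighbor coding}

Replacing a point by its nearest neighbor in the sample causes the mean distortion
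$R=\int\min_id(x,X_i)\,d\mu(x)$. It can be estimated by
$\hat R=n^{-1}\sum_k\min_{i\ne k}d(X_k,X_i)$ in any dimension.

\begin{corollary}\label{coding}
(Proof in Section \ref{proofGT}) If $d\le\Delta$, $n\ge2$ and $t>0$, then
$\PP\{|\hat R-R|>3\Delta\sqrt{t/n}\}\le4e^{-t}$.
\end{corollary}

\subsection{A confidence interval for $M$}

Corollary 2.10 of \cite{Maurer} states that $\sqrt{\E[h]}\le\sqrt h+\sqrt{2t}$ with
probability at least $1-e^{-t}$. Together with Theorem \ref{main} (i) and (iv) this
gives, with probability at least $1-7e^{-t}$, the observable bound
\[
|G-M|\le\bigl(\sqrt h+\sqrt{2t}+3\bigr)\sqrt{t/n}.
\]

\section{Proofs}\label{proofs}

The two theorems are repeated ahead of their proofs.

\subsection{The error of the Good-Turing estimator}\label{proofGT}

\begin{theorem*}[= Theorem \ref{GT}]
For $n\ge2$ and $t>0$ the probability that $|G-\hM|$ exceeds
(i) $(\sqrt{2t}+1.6)/\sqrt n+t/(3n)$, respectively (ii) $3\sqrt{t/n}$, is at most
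$4e^{-t}$.
\end{theorem*}

The \emph{graph} of a finite sample $\mathbf{x}$ has the indices as vertices, with
$i\ne j$ joined if $d(x_i,x_j)\le r$. Let $K(\mathbf{x})$ be its number of isolated
vertices. For a sample of any length put
\[
Z(\mathbf{x})=n\hM(\mathbf{x})-K(\mathbf{x}),
\]
so that $Z(\X)=n(\hM-G)$. Let $J$ be a Poisson variable of mean $n$, independent of
the $X_i$, and let $\mathbf{Y}=\X_1^J$.

The resummation in the next lemma is the one behind the random-cluster
representation \cite{CCK} of the Widom-Rowlinson model \cite{WR}. We allow one
of the two activities to be negative and give isolated points a weight of their own.

\begin{lemma}\label{cluster}
For $u>0$ and $z\in\mathbb{R}$
\[
\E\bigl[u^{K(\mathbf{Y})}e^{zn\hM(\mathbf{Y})}\bigr]
=\E\Bigl[(u+z)^{K(\mathbf{Y})}\prod_{C:|C|\ge2}\bigl(1+z^{|C|}\bigr)\Bigr],
\]
where $C$ runs through the connected components of the graph of $\mathbf{Y}$.
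\end{lemma}

\begin{proof}
The left side equals the absolutely convergent series
\[
e^{-n}\sum_{j,l\ge0}\frac{n^{j+l}z^l}{j!\,l!}\,
\E\bigl[u^{K(\X_1^j)}\hM(\X_1^j)^l\bigr].
\]
Put $m=j+l$. Given $\X_1^j$, the number $\hM(\X_1^j)^l$ is the probability that no
edge joins $[j]$ to $[m]\setminus[j]$, that is, that $[j]$ is a union of components
of the graph of $\X_1^m$. By exchangeability $[j]$ can be replaced by any of the
$m!/(j!\,l!)$ subsets of $[m]$ of size $j$. The series is therefore
\[
e^{-n}\sum_{m\ge0}\frac{n^m}{m!}\,
\E\Bigl[\sum_{S}u^{K(\X^S)}z^{m-|S|}\Bigr],
\]
where $S$ runs through all unions of components of the graph of $\X_1^m$, the empty
union included. For such $S$, $K(\X^S)$ is the number of one-point components
contained in $S$. So the inner sum factorizes over the components. A one-point
component contributes $u$ if it is in $S$ and $z$ otherwise. A larger component $C$
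contributes $1$ if it is in $S$ and $z^{|C|}$ otherwise.
\end{proof}

\begin{lemma}\label{poisson}
Let $\phi(\theta)=e^{|\theta|}-1-|\theta|$. Then
$\E[e^{\theta Z(\mathbf{Y})}]\le e^{n\phi(\theta)}$ for all $\theta\in\mathbb{R}$.
\end{lemma}

\begin{proof}
Take $u=e^{-\theta}$ and $z=\sinh\theta$ in Lemma \ref{cluster}. Then
$u+z=\cosh\theta$, and for $k\ge2$
\[
|1+z^k|\le1+|z|^k\le(1+z^2)^{k/2}=(\cosh\theta)^k .
\]
The sizes of the components add up to $J$, so
\[
\E\bigl[\exp\bigl(n\hM(\mathbf{Y})\sinh\theta-\theta K(\mathbf{Y})\bigr)\bigr]
\le\E\bigl[(\cosh\theta)^J\bigr]=e^{n(\cosh\theta-1)}.
\]
Since $0\le\hM\le1$ we have
$\theta\hM\le\hM\sinh\theta+\sinh|\theta|-|\theta|$. Finally
$\cosh\theta-1+\sinh|\theta|-|\theta|=\phi(\theta)$.
\end{proof}

To return to a fixed sample size we use the fact that deleting points at random
changes $Z$ little on average, whatever the sample.

\begin{lemma}\label{thin}
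For $0\le k\le n$ and $\theta\in\mathbb{R}$ we have
$\E[e^{\theta Z(\X_1^k)}]\ge e^{-2|\theta|(n-k)}\,\E[e^{\theta Z(\X)}]$.
\end{lemma}

\begin{proof}
We may assume $k<n$. Let $S$ be a uniformly random subset of $[n]$ of size $k$,
independent of $\X$. A point of $B(X_i)$ is still covered by $\X^S$ unless
$i\notin S$, an event of probability $(n-k)/n$. By Fubini's theorem
\[
0\le n\,\E[\hM(\X^S)\mid\X]-n\hM(\X)\le n-k .
\]
Isolated vertices remain isolated unless they are deleted, so
$K(\X^S)\ge K(\X)-(n-k)$. For each other vertex $i$ fix a neighbor $j$. Then $i$ can
be an isolated vertex of $\X^S$ only if $i\in S$ and $j\notin S$, which has
probability $k(n-k)/(n(n-1))\le(n-k)/n$. Thus
$|\E[K(\X^S)\mid\X]-K(\X)|\le n-k$, and altogether
\[
\bigl|\E[Z(\X^S)\mid\X]-Z(\X)\bigr|\le2(n-k).
\]
As $\X^S$ has the law of $\X_1^k$, the conditional Jensen inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GT}]
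A Poisson variable with integer mean $n$ satisfies $\PP\{J\le n\}\ge1/2$
\cite{Teicher}. From $k\,\PP\{J=k\}=n\,\PP\{J=k-1\}$ and Stirling's bound
$n!\ge\sqrt{2\pi n}\,(n/e)^n$ we get
$\E[(n-J)_+]=n\,\PP\{J=n\}\le\sqrt{n/(2\pi)}$. Hence
$\E[n-J\mid J\le n]\le\sqrt{2n/\pi}\le0.8\sqrt n$. By Lemmas \ref{poisson} and
\ref{thin} and Jensen's inequality
\[
e^{n\phi(\theta)}\ge\E\bigl[e^{\theta Z(\X)}\bigr]\,
\E\bigl[e^{-2|\theta|(n-J)}\one\{J\le n\}\bigr]
\ge\tfrac12e^{-1.6|\theta|\sqrt n}\,\E\bigl[e^{\theta Z(\X)}\bigr].
\]
So for either sign and $0<\theta<3$
\begin{equation}\label{mgf}
\E\bigl[e^{\theta(\pm Z(\X)-1.6\sqrt n)}\bigr]\le2e^{n\phi(\theta)}
\le2\exp\Bigl(\frac{n\theta^2}{2(1-\theta/3)}\Bigr).
\end{equation}
Markov's inequality, optimized in $\theta$ as in Section 2.4 of \cite{BLM}, gives
$\PP\{\pm Z(\X)>1.6\sqrt n+\sqrt{2nt}+t/3\}\le2e^{-t}$. This proves (i).

Part (ii) is trivial unless $\ln4\le t\le n/9$. In that range the threshold in (i)
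is at most $(\sqrt2+1.6/\sqrt{\ln4}+1/9)\sqrt{t/n}<3\sqrt{t/n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coding}]
We have $R=\int_0^\Delta\hM(\X,r)\,dr$ and $\hat R=\int_0^\Delta G(\X,r)\,dr$. Thus
$n(R-\hat R)/\Delta$ is the average of $Z(\X)$ over $r\in[0,\Delta]$. By Jensen's
inequality it satisfies (\ref{mgf}) in place of $Z(\X)$. Its absolute value is at
most $n$, so the rest of the preceding proof applies to it.
\end{proof}

\subsection{Local crowding}\label{proofmain}

\begin{theorem*}[= Theorem \ref{main}]
(i) $\kappa\le\E[h]$.

(ii) $\ln\E[e^{\lambda(\hM-M)}]\le\kappa\lambda^2/(4n)$ and
$\PP\{\pm(\hM-M)>\sqrt{\kappa t/n}\}\le e^{-t}$.

(iii) $\V[\hM]\le\kappa\int pq\,d\mu\le\kappa M\ln(1/M)/n\le\kappa/(en)$.

(iv) For $n\ge3$, $\V[G]\le(\kappa+3)/(e(n-2))$, and each of $|G-\E[G]|$ and $|G-M|$
exceeds $(\sqrt\kappa+3)\sqrt{t/n}$ with probability at most $6e^{-t}$.
\end{theorem*}

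Define the \emph{occupancy count} $N(x)=|\{i\in[n]:X_i\in B(x)\}|$. It is binomial
with parameters $n$ and $p(x)$. The following inequality, proved in Section
\ref{proofholder}, lets us bound exponential moments as if the counts were
independent.

\begin{proposition}\label{holder}
Let $\nu$ be a finite measure on $\cX$ with $\nu(B(y))\le1$ for $\mu$-almost all
$y$. Let $g:\cX\times\{0,\dots,n\}\to\mathbb{R}$ be bounded and measurable, and
suppose that the functions $g(x,\cdot)$ are all nondecreasing or all nonincreasing.
Then
\[
\ln\E\Bigl[\exp\int g(x,N(x))\,d\nu(x)\Bigr]
\le\int\ln\E\bigl[e^{g(x,N(x))}\bigr]\,d\nu(x).
\]
\end{proposition}

For counting measure on a finite discrete space this is the usual consequence of
negative association. Its form is modeled on Finner's generalization of H\"older's
inequality \cite{Finner} and on the related tail bounds for read-$k$ families
\cite{GLSS}. Those results concern functions of few independent coordinates,
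whereas each $N(x)$ depends on all the $X_i$. The version for negatively dependent
coordinates in \cite{DLLSV} controls one tail of a supermodular function, relative
to its mean under independent coordinates. Here we need both tails and the true mean.

We also use the Kearns-Saul inequality, as Berend and Kontorovich \cite{BK} do in the
discrete case. Let $\psi_q(u)=\ln(1-q+qe^u)-qu$. The inequality, which is proved in
\cite{BK}, states that for $q\in(0,1)$ and $u\in\mathbb{R}$
\begin{equation}\label{KS}
\psi_q(u)\le\frac{u^2}{4}\,\Lambda(q,1-q),\qquad\text{where }
\Lambda(a,b)=\int_0^1a^wb^{1-w}\,dw
\end{equation}
is the logarithmic mean, equal to $(b-a)/\ln(b/a)$ for $a\ne b$.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Fix $y$. The new points in $B(y)$ have mutual distances greater than $r$, so
there are at most $h$ of them. The probability that $X_k$ is one of them is
$\int_{B(y)}(1-p)^{k-1}d\mu$. Summing over $k\in[n]$ gives
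$\int_{B(y)}s\,d\mu\le\E[h]$. (This greedy selection is also used in \cite{Maurer},
and a Poisson counterpart of the weight $s$ occurs in \cite{GL}.)

(ii) By the definition of $\kappa$ we may apply Proposition \ref{holder} with
\[
d\nu=\frac s\kappa\,d\mu,\qquad g(x,j)=\frac{\lambda\kappa}{s(x)}\,\one\{j=0\}.
\]
Then $\int g(x,N(x))\,d\nu(x)=\lambda\hM$ and $\PP\{N(x)=0\}=q(x)$. Subtracting
$\lambda M=\lambda\int q\,d\mu$ from both sides we obtain
\begin{equation}\label{master}
\ln\E\bigl[e^{\lambda(\hM-M)}\bigr]\le
\int\frac s\kappa\,\psi_q\Bigl(\frac{\lambda\kappa}{s}\Bigr)\,d\mu .
\end{equation}
The integrand vanishes where $q\in\{0,1\}$. Elsewhere the monotonicity of $\Lambda$
and (\ref{basic}) give
\[
\Lambda(q,1-q)\le\Lambda(q,1)=\frac{1-q}{\ln(1/q)}\le\frac{sp}{np}=\frac sn .
\]
By (\ref{KS}) the integrand in (\ref{master}) is therefore at most
\[
\frac s\kappa\cdot\frac{\lambda^2\kappa^2}{4s^2}\cdot\frac sn=\frac{\kappa\lambda^2}{4n}.
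\]
The tail bounds follow from Markov's inequality with $\lambda=\pm2\sqrt{nt/\kappa}$.

(iii) Divide (\ref{master}) by $\lambda^2/2$ and let $\lambda\to0$. We have
$2\psi_q(u)/u^2\to q(1-q)$ as $u\to0$, and the last display justifies dominated
convergence. So $\V[\hM]\le\kappa\int q(1-q)s^{-1}d\mu=\kappa\int pq\,d\mu$. By
(\ref{basic}) and the concavity of $q\ln(1/q)$, read as $0$ at $q=0$,
\begin{equation}\label{pq}
\int pq\,d\mu\le\frac1n\int q\ln\frac1q\,d\mu\le\frac{M\ln(1/M)}{n}\le\frac1{en}.
\end{equation}

(iv) Write $M_k=M(\mu,k,r)$, so that $\E[G]=M_{n-1}$, and let
$v=M_{n-2}-M_{n-1}=\int p(1-p)^{n-2}d\mu$. By (\ref{pq}) for sample size $n-2$ we
have $v\le1/(e(n-2))$. If the vertices $n-1$ and $n$ are both isolated, then neither
$X_{n-1}$ nor $X_n$ is covered by $\X_1^{n-2}$. Since $\kappa$ is nondecreasing in
the sample size, (iii) bounds the probability of this by
\[
\E\bigl[\hM(\X_1^{n-2})^2\bigr]\le M_{n-2}^2+\kappa v\le M_{n-1}^2+(\kappa+2)v .
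\]
Expanding $G^2$ as a double sum of indicators we get
\[
\V[G]\le\frac{M_{n-1}}n+\frac{n-1}n\bigl(M_{n-1}^2+(\kappa+2)v\bigr)-M_{n-1}^2
\le\frac1{4n}+(\kappa+2)v\le\frac{\kappa+3}{e(n-2)} .
\]

The tail bounds are trivial unless $\ln6\le t\le n/9$. We have
$0\le\E[G]-M=\int p(1-p)^{n-1}d\mu\le1/n$. So by (ii) and Theorem \ref{GT} (i),
outside an event of probability at most $6e^{-t}$ both $|G-M|$ and $|G-\E[G]|$ are
at most
\[
\sqrt{\frac{\kappa t}n}+\frac{\sqrt{2t}+1.6}{\sqrt n}+\frac t{3n}+\frac1n
\le\Bigl(\sqrt\kappa+\sqrt2+\frac{1.6}{\sqrt{\ln6}}+\frac19+\frac1{3\ln6}\Bigr)
\sqrt{\frac tn}.
\]
The four numerical terms in the bracket add up to less than $2.91$.
\end{proof}

\subsection{Proof of Proposition \ref{holder}}\label{proofholder}

The essential case is that of a single observation.

\begin{lemma}\label{onestep}
Let $\nu$ be as in Proposition \ref{holder}. Let $f:\cX\to\mathbb{R}$ be bounded and
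measurable, with $f\ge0$ everywhere or $f\le0$ everywhere, and put
$\ell=\ln(1-p+pe^f)$. Then
\[
\int\exp\Bigl(\int_{B(y)}f\,d\nu\Bigr)d\mu(y)\le\exp\int\ell\,d\nu .
\]
\end{lemma}

\begin{proof}
At every point $\ell$ lies between $0$ and $f$. We cut $\ell$ at the level
\[
\tau=\inf\bigl\{w\ge0:\ \nu\{|\ell|>w\}\le1\bigr\}.
\]
By continuity of the finite measure $\nu$, the set $A=\{|\ell|>\tau\}$ has
$\nu(A)\le1$, and if $\tau>0$ then $\nu\{|\ell|\ge\tau\}\ge1$. Define
\[
\ell_1=\max\{-\tau,\min\{\ell,\tau\}\},\qquad\ell_2=\ell-\ell_1,\qquad
c=\int\ell_1\,d\nu .
\]
The function $\ell_2$ lies between $0$ and $f$ and vanishes outside $A$. The function
$\ell_1$ has constant sign, so $|c|\ge\tau$, and hence $\ell_1$ lies between $0$ and
$c$. If $c\ne0$, convexity gives $e^{\ell_1}-1\le(\ell_1/c)(e^c-1)$, and if $c=0$
then $\ell_1=0$. In both cases
\begin{equation}\label{chord}
\int(e^{\ell_1}-1)\,d\nu\le e^c-1 .
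\end{equation}

Now fix $y$ with $\nu(B(y))\le1$ and put
\[
a=\int_{B(y)}(f-\ell_2)\,d\nu,\qquad b=-\int_{A\setminus B(y)}\ell_2\,d\nu ,
\]
so that $a+b=\int_{B(y)}f\,d\nu-\int\ell_2\,d\nu$. Since $ab\le0$ we have
$(e^a-1)(e^b-1)\le0$, that is $e^{a+b}-1\le(e^a-1)+(e^b-1)$.

If $\nu(S)\le1$ and $u$ is bounded, then
$\exp(\int_Su\,d\nu)-1\le\int_S(e^u-1)\,d\nu$. This is Jensen's inequality, with the
remaining mass $1-\nu(S)$ given to the value $0$. We apply it to $a$ with $S=B(y)$
and to $b$ with $S=A\setminus B(y)$, and find
\[
\exp\Bigl(\int_{B(y)}f\,d\nu-\int\ell_2\,d\nu\Bigr)-1
\le\int\Bigl(e^{f(x)\one\{x\in B(y)\}-\ell_2(x)}-1\Bigr)\,d\nu(x),
\]
because the last integrand vanishes outside $A\cup B(y)$.

Integrate this over $y$. By the symmetry of $d$ we have
$\int e^{f(x)\one\{x\in B(y)\}}d\mu(y)=e^{\ell(x)}$, so by Fubini's theorem the right
side becomes $\int(e^{\ell_1}-1)\,d\nu$. With (\ref{chord}) we obtain
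\[
\int\exp\Bigl(\int_{B(y)}f\,d\nu\Bigr)d\mu(y)
\le\exp\Bigl(c+\int\ell_2\,d\nu\Bigr)=\exp\int\ell\,d\nu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{holder}]
We use induction on $n$. For $n=0$ both sides are equal. For $n\ge1$ let $N'(x)$ be
the occupancy count of $\X_1^{n-1}$, and condition on $\X_1^{n-1}$. The function
$f(x)=g(x,N'(x)+1)-g(x,N'(x))$ is bounded and has constant sign, and
\[
\int g(x,N(x))\,d\nu(x)=\int g(x,N'(x))\,d\nu(x)+\int_{B(X_n)}f\,d\nu .
\]
Lemma \ref{onestep} gives
\[
\E\Bigl[\exp\int g(x,N(x))\,d\nu(x)\Bigm|\X_1^{n-1}\Bigr]
\le\exp\int\tilde g(x,N'(x))\,d\nu(x),
\]
where $\tilde g(x,j)=\ln\bigl((1-p(x))e^{g(x,j)}+p(x)e^{g(x,j+1)}\bigr)$ for
$0\le j\le n-1$. This function is bounded, nonrandom and monotone in $j$ in the same
direction as $g$, so the induction hypothesis applies to it. Since
$\E[e^{\tilde g(x,N'(x))}]=\E[e^{g(x,N(x))}]$ for every $x$, the proof is complete.
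\end{proof}

\subsection{Negative results}\label{proofneg}

\begin{proof}[Proof of Proposition \ref{sharp}]
We use the example behind Proposition 2.6 of \cite{Maurer}, with a variable mass at
the origin. Fix $1<r<\sqrt2$ and $a>0$. For $n>a$ let $D=n^2$, let
$e_1,\dots,e_D$ be the standard basis of $\mathbb{R}^D$, and put
\[
\mu=\frac an\,\delta_0+\Bigl(1-\frac an\Bigr)\frac1D\sum_{i=1}^D\delta_{e_i}.
\]
Let $n\to\infty$. The ball about the atom $0$ contains the support, so
$\kappa=\int s\,d\mu$. Since $np(e_i)\to a$ we get $\kappa/n\to(1-e^{-a})/a$.

If the origin is drawn then $\hM=0$, and otherwise $\hM\ge(1-a/n)(1-1/n)$. So $\hM$
converges in distribution to a Bernoulli variable of mean $e^{-a}$, and by Theorem
\ref{GT} so does $G$. The means and variances converge too, the variables being
bounded.

(i) In the limit the hypothesis reads $e^{-a}(1-e^{-a})\le\gamma(1-e^{-a})/a$. Take
$a=1$.

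(ii) Fix $0<t<a(1-e^{-a})/\gamma^2$. The threshold
$(\gamma\sqrt\kappa+C)\sqrt{t/n}$ tends to $\gamma\sqrt{t(1-e^{-a})/a}<1-e^{-a}$, so
the hypothesis gives $e^{-a}\le Ce^{-t}$. Hence
$a(1-e^{-a})/\gamma^2\le a+\ln C$. Divide by $a$ and let $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minimax}]
Let $m=\lceil n/k\rceil$. The space consists of hubs $c_0,\dots,c_m$ and of $k$ leaves
attached to each of $c_1,\dots,c_m$. Any two hubs are at distance $1$, each leaf is at
distance $1$ from its own hub, and all other distances between distinct points are
$2$. This is a metric. A ball of radius $1$ contains at most $k$ leaves, and a set
with mutual distances greater than $1$ contains at most one hub, so $h\le k+1$.

Put $\beta=1/(4mk)$. Since $n\le mk\le2n$ we have $1/8\le n\beta\le1/4$. For
$a\in[0,1]$ let $\mu_a$ give mass $\beta$ to each leaf, mass $a\beta$ to each of
$c_1,\dots,c_m$, and mass $3/4-am\beta\ge1/2$ to $c_0$. Then
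\[
M(\mu_a)=\tfrac14\bigl(1-(1+a)\beta\bigr)^n+am\beta\bigl(\tfrac14-k\beta\bigr)^n
+\bigl(\tfrac34-am\beta\bigr)4^{-n}.
\]
The sum of the last two terms is nonincreasing in $a$. The derivative of the first is
at most $-\frac14n\beta(1-2n\beta)\le-3/128$. With $\eta=\sqrt{kt/n}\le1$ it follows
that $M(\mu_{1-\eta})-M(\mu_1)>\eta/50$.

The relative entropy is at most the $\chi^2$-divergence, and $m\beta=1/(4k)$, so
\[
\mathrm{KL}(\mu_{1-\eta}^n\,\|\,\mu_1^n)
\le n\bigl(m\beta\eta^2+2(m\beta\eta)^2\bigr)\le\frac{n\eta^2}k=t .
\]
The Bretagnolle-Huber inequality (\cite{Tsybakov}, Lemma 2.6) states that
$P(A)+Q(A^c)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ for probability measures $P,Q$ and any
event $A$. Take $P=\mu_{1-\eta}^n$, $Q=\mu_1^n$ and
$A=\{f\le(M(\mu_{1-\eta})+M(\mu_1))/2\}$. The error of $f$ exceeds $\eta/100$ on $A$
under $P$, and on $A^c$ under $Q$. One of these two events has probability at least
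$e^{-t}/4$.
\end{proof}

\end{document}
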